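\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremone}{Theorem~\ref{thm:loc}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bs}{\smallsetminus}
\newcommand{\qq}{/\!\!/}
\newcommand{\initial}{\varnothing}

\title{A Short Proof of Localization for Assemblers}
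\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zakharevich's localization theorem, which identifies
the cofiber of $K(\D)\to K(\C)$ with $K(\C\bs\D)$ when $\D$ is a sieve with
complements in an assembler $\C$. We map a bar construction directly to the
category of covers of $\C\bs\D$, and exhaust each comma category of this map by
contractible pieces. The original proof uses two hypotheses that the original
statement leaves out, and we show that the theorem is false without either one.
Our argument also computes the cofiber for an arbitrary sieve in an arbitrary
assembler.

\medskip\noindent\emph{MSC:} 19D99, 18F25, 18F30.
\end{abstract}

\section{Introduction}

Polytopes up to scissors congruence and varieties up to piecewise isomorphism
are governed by the same operation: an object is cut into finitely many pieces,
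which are then put together in another way. Zakharevich \cite{Z} axiomatized this
operation with the notion of an \textsl{assembler}, and attached to each
assembler $\C$ a spectrum $K(\C)$ whose $\pi_0$ is the corresponding scissors
congruence group. To compute with $K(\C)$ one filters $\C$, for instance by
dimension, and identifies the layers. This is how the theory is applied to
polytopes in \cite{Z} and to the Grothendieck ring of varieties in \cite{Z2}.
The layers are identified by the localization theorem \cite[Theorem D]{Z}, whose
proof takes up the last two sections of that paper. Our purpose is to replace
that proof with a short one.

\begin{maintheorem}[Localization]\label{thm:loc}
Suppose that $\D$ is a sieve in a closed assembler $\C$, and that $\C$ has
complements for every object of $\D$. Then
\[K(\D)\longrightarrow K(\C)\longrightarrow K(\C\bs\D)\]
is a cofiber sequence.
\end{maintheorem}

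The terms are recalled in Section~\ref{sec:defs}. We have made explicit two
hypotheses that are used in the proof in \cite{Z} but missing from the statement.
First, $\C$ is \textsl{closed}, that is, it has pullbacks; this is assumed in
\cite[Lemmas 7.7 and 7.12]{Z}. Second, a covering family in $\C\bs\D$ must become
one in $\C$ after adding \emph{finitely many} objects of $\D$; this is used in
\cite[Lemma 7.14]{Z}. If either hypothesis is dropped the theorem fails already
on $\pi_0$, as we show in Section~\ref{sec:examples}.

The proof in \cite{Z} builds a simplicial model for the cofiber, using a
fibration argument in the style of Waldhausen. It then compares the model with
$\C\bs\D$ through three maps, each analyzed by a different method. For the
hardest of them, the fibers are shown to be connected, simply connected and
acyclic by working with explicit zigzags and cycles.

We use the same model, which is a mapping cone by inspection, and make the
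comparison in one step. Fix an object $B$ and a decomposition $Z$ of $B$ modulo
$\D$. Inside the comma category over $B$, consider the objects that can be
assembled from $Z$ together with pieces in $\D$. The extra pieces are unique up
to refinement, so this subcategory is equivalent to the cone on $\D$ and is
contractible. Any finite set of objects lies in one such subcategory, so the
whole comma category is contractible. No fundamental groups or homology groups
have to be computed.

Pullbacks and complements are used only to find $Z$, in Lemma~\ref{lem:cut}.
Without them the same argument still computes the cofiber.

\begin{maintheorem}\label{thm:general}
Suppose that $\D$ is any sieve in any assembler $\C$. Let $\C\qq\D$ be the
category $\C\bs\D$, equipped with only those covers that come from covers in
$\C$. Then $K(\D)\to K(\C)\to K(\C\qq\D)$ is a cofiber sequence.
\end{maintheorem}

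For closed assemblers this is implicit in \cite[Section 7]{Z}.

Calle and Gould \cite[Section 2]{CG} carry the localization theorem over to
categories with covering families; they too assume pullbacks, and they refer to
\cite{Z} for the proof. Localization theorems in other frameworks for
combinatorial $K$-theory are due to Campbell and Zakharevich \cite{CZ} and to
Sarazola and Shapiro \cite{SS}. Corti\~nas and Li \cite{CL} prove excision for
the $K$-theory spectra of ample groupoids. Our proof uses none of these results,
and it reproves the few elementary lemmas of \cite{Z} that it needs.

Section~\ref{sec:defs} contains the definitions, and Section~\ref{sec:examples}
the two counterexamples. Section~\ref{sec:formal} collects the formal homotopy
theory and recovers the cofiber theorem \cite[Theorem C]{Z}.
Theorems~\ref{thm:loc} and~\ref{thm:general} are proved in
Sections~\ref{sec:proof} and~\ref{sec:general}.

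\subsection{Acknowledgments}

Several ideas below are borrowed. The model for the cofiber, the reduction to
level zero of the spectrum, and the use of complements to cut out overlaps are
Zakharevich's. Lemma~\ref{lem:piece} adapts the argument with cofiltered
preorders by which she proves d\'evissage \cite[Theorem B]{Z}. Bar constructions
as mapping cones go back to Segal \cite{Segal} and Thomason \cite{Thomason}.
Approximating a comma category by a filtered system of simpler categories is a
device from Quillen's proof of localization for abelian categories
\cite[Section 5]{Quillen}.

\section{Assemblers and their $K$-theory}\label{sec:defs}

\subsection{Assemblers}

Two morphisms with a common codomain are \textsl{disjoint} if their pullback
exists and is initial. In a Grothendieck site, we use the word \textsl{cover} for
a finite covering family whose members are pairwise disjoint.

\begin{definition}
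An \textsl{assembler} is a small Grothendieck site $\C$ such that
\begin{itemize}
\item[(I)] there is an initial object $\initial$, and the empty family covers it;
\item[(R)] any two covers of an object are refined by a common cover;
\item[(M)] every morphism is monic.
\end{itemize}
It is \textsl{closed} if it has pullbacks. It \textsl{has complements} for $A$ if
every morphism $A\to B$ is a member of some cover of $B$. A \textsl{morphism of
assemblers} is a functor preserving $\initial$, disjointness and covering
families.
\end{definition}

As in \cite{Z}, we take $\initial$ to be the only initial object. In view of (M)
we regard morphisms into $B$ as subobjects of $B$, and write $\cap$ for
pullbacks. Only $\initial$ maps to $\initial$, so a noninitial subobject is
contained in at most one member of a cover. Copies of $\initial$ can be freely
added to or deleted from a cover. Covers can be composed, and in a closed
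assembler they can be pulled back. The wedge $\C\vee\C'$ is the disjoint union
with the initial objects identified.

\begin{definition}\label{def:quotient}
A \textsl{sieve} in $\C$ is a full subcategory $\D$ that contains $\initial$ and
every subobject of each of its objects. It is an assembler, with the covering
families inherited from $\C$.

Let $\C\bs\D$ be the full subcategory on $\initial$ and the objects outside $\D$.
A finite family $\{A_i\to B\}$ is a cover in $\C\bs\D$ if
\begin{itemize}
\item[(a)] for $i\ne j$, every common subobject of $A_i$ and $A_j$ lies in $\D$,
and
\item[(b)] it becomes a covering family in $\C$ after adding finitely many
morphisms with domains in $\D$.
\end{itemize}
The functor $c\colon\C\to\C\bs\D$ that collapses $\D$ to $\initial$ takes covers
to covers.
\end{definition}

Condition (a) is disjointness in $\C\bs\D$. If every covering family in $\C$ has
a finite covering subfamily, these are exactly the covers given by
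\cite[Definition 2.9]{Z}. A closed assembler can always be put in this form
without changing its covers, by keeping only the covering sieves that contain a
finite covering family.

\subsection{The $K$-theory spectrum}

\begin{definition}
An object of $\W(\C)$ is a finite family $A=\{A_i\}_{i\in I}$ of noninitial
objects of $\C$, called its \textsl{components}. A morphism $A\to\{B_j\}_{j\in J}$
consists of a function $f\colon I\to J$ and morphisms $A_i\to B_{f(i)}$ that form
a cover of each $B_j$. A morphism of assemblers acts on $\W(\C)$ componentwise,
deleting the components that become initial.
\end{definition}

We write $\sqcup$ for disjoint union of families. To be definite, index sets are
finite subsets of $\N$ and $I\sqcup J=2I\cup(2J+1)$. This fixed reindexing is
suppressed from the notation. The next lemma is \cite[Proposition 2.11]{Z}.

\begin{lemma}\label{lem:W}
Let $\C$ and $\C'$ be assemblers.
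\begin{itemize}
\item[(1)] Every morphism of $\W(\C)$ is monic.
\item[(2)] Given finitely many morphisms $A^r\to B$ in $\W(\C)$, there are an
object $U$ and morphisms $U\to A^r$ that all have the same composite to $B$.
\item[(3)] Sorting components is an equivalence
$\W(\C\vee\C')\to\W(\C)\times\W(\C')$.
\end{itemize}
\end{lemma}

\begin{proof}
A morphism with noninitial domain factors through at most one member of a cover,
and in at most one way. This gives (1). For (2), use (R) to refine the given
covers of each $B_j$ simultaneously, and let $U$ be the family of noninitial
members of the refinements. The components of $U$ contained in $A^r_i$ are
disjoint. They cover $A^r_i$ because, together with $\initial$, they generate the
pullback to $A^r_i$ of the covering sieve defined by $U$. Part (3) holds because
there are no morphisms between noninitial objects of different summands.
\end{proof}

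For a finite pointed set $S$, let $S\wedge\C$ be the wedge of copies of $\C$
indexed by the elements other than the basepoint. This is functorial in $S$, and
extends degreewise to simplicial objects. We write $|\Y|$ for the nerve of a
category, and $|\Y_\bullet|$ for the diagonal of the nerve of a simplicial
category.

\begin{definition}
The spectrum $K(\C_\bullet)$ of a simplicial assembler has $k$-th space
$|\W(S^k\wedge\C_\bullet)|$, where $S^k=(\Delta^1/\partial\Delta^1)^{\wedge k}$.
Its structure maps are induced by the inclusions of wedge summands. An assembler
is regarded as a constant simplicial assembler.
\end{definition}

Thus $K(\C_\bullet)$ is the diagonal of $[n]\mapsto K(\C_n)$. These definitions
use only the covers, so they apply whenever a class of covers closed under
composition has been specified, as it has for $\C\bs\D$ (see \cite{BGMMZ}). Parts
(1) and (3) of Lemma~\ref{lem:W}, and Lemma~\ref{lem:K} below, do not use (R).
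They hold for any such class of disjoint covers in a category satisfying (M).

\section{Examples}\label{sec:examples}

The examples in this section show that the two hypotheses discussed in the
introduction are needed. They play no part in the proofs. The group $K_0(\C)$ is
generated by the objects of $\C$, with a relation $[A]=\sum[A_i]$ for each cover
\cite[Theorem A]{Z}.

In both examples $\C$ is a poset of subsets of $\N$, and $\D$ is the sieve of
finite sets. Removing a finite set from an object gives an object, so $\C$ has
complements for $\D$. Any two infinite objects have infinite intersection, so a
cover of an infinite object consists of one cofinite subset and some finite sets.
It follows that (R) holds, by intersecting covers. It also follows that there is
a homomorphism $\chi\colon K_0(\C)\to\mathbb{Z}$ equal to $1$ on infinite sets
and to $0$ on finite ones. If $K_0(\D)\to K_0(\C)\to K_0(\C\bs\D)$ were exact,
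$\chi$ would vanish on the kernel of the second map.

\begin{example}[Infinite completions]
Let $\C$ consist of the finite and cofinite sets, a family being a covering
family if its union is its codomain. This assembler is closed. If
Definition~\ref{def:quotient}(b) allowed infinitely many morphisms, the empty
family would cover $\N$ in $\C\bs\D$, since it is completed by the singletons.
Then $[\N]$ would lie in the kernel, but $\chi[\N]=1$.
\end{example}

\begin{example}[No pullbacks]
Write $\N=U\cup V$ with $U\cap V$, $U\bs V$ and $V\bs U$ infinite. Let $\C$
consist of the sets that differ by a finite set from one of $\initial$, $U$, $V$,
$\N$. A family is a covering family if its codomain is the union of finitely many
of its members.

The only axiom of a topology that needs comment is stability under pullback. Let
$A'\subseteq A_1\cup\dots\cup A_k$, all of these being objects. If $A'$ is finite
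or cofinite, the sets $A'\cap A_i$ are objects. If $A'$ differs finitely from
$U$, then some $A_i$ contains infinitely many points of $A'\bs V$, and hence all
but finitely many points of $A'$. So $A'$ is covered by $A'\cap A_i$ and finitely
many singletons. The case of $V$ is symmetric.

Every object contained in $U\cap V$ is finite, so $\{U\to\N,\,V\to\N\}$ is a
cover in $\C\bs\D$. Thus $[U]+[V]-[\N]$ lies in the kernel, but $\chi$ takes the
value $1$ on it.
\end{example}

\section{Equivalences and cofibers}\label{sec:formal}

We use three standard facts.
\begin{itemize}
\item A degreewise weak equivalence of simplicial spaces induces a weak
equivalence of diagonals \cite[Section IV.1]{GJ}. The same holds for stable
equivalences of simplicial spectra.
\item The map from a finite wedge of spectra to their product is a stable
equivalence.
\item A nonempty preorder in which any two objects have a lower bound is
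contractible \cite[Section 1, Corollary 2]{Quillen}.
\end{itemize}

\begin{lemma}\label{lem:K}
\begin{itemize}
\item[(1)] The map $K(\C)\vee K(\C')\to K(\C\vee\C')$ is a stable equivalence.
\item[(2)] A morphism of simplicial assemblers that induces a weak equivalence on
$|\W(-)|$ induces a stable equivalence on $K$-theory.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:W}(3), the map $K(\C\vee\C')\to K(\C)\times K(\C')$ is a
levelwise equivalence, which gives (1). The same lemma gives a natural weak
equivalence $|\W(S\wedge\C_\bullet)|\to|\W(\C_\bullet)|^{s}$ when $S$ has $s$
elements besides the basepoint. Letting $S$ run through the degrees of $S^k$ and
taking diagonals gives (2).
\end{proof}

Next we recall Quillen's Theorem A \cite[Section 1]{Quillen}, allowing the source
to be simplicial as in \cite[Section 4]{Waldhausen}. The proof is Quillen's, with
one more index. For a functor $F\colon\Y\to\Q$, the comma category $F/B$ consists
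of pairs $(Y,\,FY\to B)$.

\begin{lemma}[Quillen's Theorem A]\label{lem:A}
Let $F_\bullet\colon\Y_\bullet\to\Q$ be a map from a simplicial category to a
constant one. If $|F_\bullet/B|$ is contractible for every object $B$, then
$|\Y_\bullet|\to|\Q|$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $T(F)$ be the diagonal of the trisimplicial set of pairs of chains
\[\big(Y_0\to\dots\to Y_p\text{ in }\Y_n,\quad
F_nY_p\to B_0\to\dots\to B_q\text{ in }\Q\big).\]
The projection $T(F)\to|\Y_\bullet|$ is a weak equivalence, since for fixed $n,p$
its fibers are nerves of categories with initial objects. The projection
$T(F)\to|\Q|$ is a weak equivalence, since for fixed $q$ its fibers are the
$|F_\bullet/B_0|$. Both statements also hold for the identity of $\Q$. The second
projection shows that $T(F)\to T(1_\Q)$ is a weak equivalence, and the first then
shows that $|F_\bullet|$ is one.
\end{proof}

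We give $\Delta^1$ the basepoint $1$. Its $n$-simplices are the monotone maps
$\varphi\colon[n]\to[1]$.

\begin{definition}\label{def:cone}
The \textsl{cone} of a morphism of assemblers $g\colon\D\to\C$ is the simplicial
assembler $\M_\bullet=\C\cup_\D(\Delta^1\wedge\D)$. Explicitly,
\[\M_n=\C\vee\bigvee_{\varphi\text{ nonconstant}}\D.\]
An operator $\theta\colon[m]\to[n]$ acts as the identity on $\C$. It sends the
copy of $\D$ indexed by $\varphi$ to the copy indexed by $\varphi\theta$ if that
map is nonconstant, into $\C$ by $g$ if $\varphi\theta=0$, and to $\initial$ if
$\varphi\theta=1$.
\end{definition}

\begin{lemma}\label{lem:cone}
There is a natural stable equivalence
$K(\C)\cup_{K(\D)}\big(\Delta^1\wedge K(\D)\big)\to K(\M_\bullet)$ from the
mapping cone of $K(g)$.
\end{lemma}

\begin{proof}
The mapping cone is the diagonal of $[n]\mapsto K(\C)\vee\bigvee_\varphi K(\D)$,
with operators given by the rule in Definition~\ref{def:cone}. The inclusions of
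summands map this simplicial spectrum to $[n]\mapsto K(\M_n)$. The map is a stable
equivalence in each degree by Lemma~\ref{lem:K}(1).
\end{proof}

\begin{remark}
Applying the lemma degreewise to a morphism of simplicial assemblers, and taking
diagonals, proves \cite[Theorem C]{Z}.
\end{remark}

\section{Proof of Theorem~\ref{thm:loc}}\label{sec:proof}

We restate the theorem for convenience.

\begin{theoremone}
Suppose that $\D$ is a sieve in a closed assembler $\C$, and that $\C$ has
complements for every object of $\D$. Then $K(\D)\to K(\C)\to K(\C\bs\D)$ is a
cofiber sequence.
\end{theoremone}

For now let $\D$ be any sieve in any assembler $\C$. Let $\M_\bullet$ be the cone
of the inclusion, and put
\[\E_\bullet=\Delta^1\wedge\D,\qquad \Q=\W(\C\bs\D).\]
Then $\E_n$ is the sieve in $\M_n$ formed by all $n+1$ copies of $\D$, including
the one inside $\C$. Collapsing it extends $c$ to a map $\M_\bullet\to\C\bs\D$.
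The induced map
\[\kappa_\bullet\colon\W(\M_\bullet)\longrightarrow\Q\]
deletes the components that lie in $\E_\bullet$. We usually omit the subscript.

Call a morphism $g\colon Z\to A$ of $\Q$ \textsl{completable} if it is the
restriction of a morphism $Z\sqcup E\to A$ of $\W(\C)$ with $E$ in $\W(\D)$. The
proof turns on the following condition.
\begin{itemize}
\item[($*$)] Given finitely many morphisms $a_r\colon A^r\to B$ in $\Q$, there
are a morphism $z\colon Z\to B$ in $\Q$ and completable morphisms
$g_r\colon Z\to A^r$ with $a_rg_r=z$ for all $r$.
\end{itemize}

\begin{proposition}\label{prop:main}
If $(*)$ holds, then $|\W(\M_\bullet)|\to|\Q|$ is a weak equivalence.
Consequently $K(\D)\to K(\C)\to K(\C\bs\D)$ is a cofiber sequence.
\end{proposition}

We prove the proposition in Section~\ref{sec:comma}. In Section~\ref{sec:cut} we
check that the hypotheses of Theorem~\ref{thm:loc} imply $(*)$.

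\subsection{The comma categories}\label{sec:comma}

Fix an object $B$ of $\Q$. An object of $\kappa_n/B$ is a pair $(A,a)$, with $A$
in $\W(\M_n)$ and $a\colon\kappa A\to B$ in $\Q$. For a morphism $z\colon Z\to B$
of $\Q$, let
\[\F^z_n\subseteq\kappa_n/B\]
be the full subcategory of those $(A,a)$ such that $z=ag$ for some completable
$g\colon Z\to\kappa A$. Simplicial operators change neither $\kappa A$ nor $a$,
so $\F^z_\bullet$ is a simplicial subcategory of $\kappa_\bullet/B$.

\begin{lemma}\label{lem:piece}
The space $|\F^z_\bullet|$ is contractible.
\end{lemma}

\begin{proof}
Consider the map of simplicial categories
\[\sigma_\bullet\colon\W(\E_\bullet)\longrightarrow\F^z_\bullet,\qquad
E\longmapsto(Z\sqcup E,\,z).\]
There is a based simplicial homotopy contracting $\Delta^1$, and functors applied
degreewise preserve simplicial homotopies. So $|\W(\E_\bullet)|=
|\W(\Delta^1\wedge\D)|$ is contractible, and it is enough to show that each
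$\sigma_n$ is a weak equivalence. By Lemma~\ref{lem:A}, applied to constant
simplicial categories, we must show that $\sigma_n/(A,a)$ is contractible for
each $(A,a)$ in $\F^z_n$.

Write $z=ag$ with $g$ completable. Since $a$ is monic, an object of
$\sigma_n/(A,a)$ is an object $E$ of $\W(\E_n)$ together with a morphism
$f\colon Z\sqcup E\to A$ that restricts to $g$ on $Z$. A morphism
$(E,f)\to(E',f')$ is a morphism $u\colon E\to E'$ with $f'(1\sqcup u)=f$. Since
$f'$ is monic, this category is a preorder. It is nonempty: complete $g$, and add
the identity maps of the components of $A$ that lie in $\E_n$.

It remains to find a lower bound for two objects $(E,f)$ and $(E',f')$. By
Lemma~\ref{lem:W}(2) there are morphisms $U\to Z\sqcup E$ and $U\to Z\sqcup E'$
with the same composite to $A$. Under either one, a component of $U$ maps to a
component $Z_k$ of $Z$ exactly when its map to $A$ factors through the
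restriction of $g$ to $Z_k$. Hence the components of $U$ that map to $E$ are the
same as those that map to $E'$. Since $\E_n$ is a sieve, they form an object
$E''$ of $\W(\E_n)$. The restrictions $u\colon E''\to E$ and $u'\colon E''\to E'$
satisfy $f(1\sqcup u)=f'(1\sqcup u')$, and so give a lower bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
A finite simplicial subset of $|\kappa_\bullet/B|$ involves only finitely many
morphisms $a\colon\kappa A\to B$ of $\Q$. By $(*)$ it is contained in some
$|\F^z_\bullet|$, which is contractible. Therefore $|\kappa_\bullet/B|$ is
contractible, and Lemma~\ref{lem:A} gives the first claim.

By Lemmas~\ref{lem:cone} and~\ref{lem:K}(2), both maps in
\[K(\C)\cup_{K(\D)}\big(\Delta^1\wedge K(\D)\big)\longrightarrow K(\M_\bullet)
\longrightarrow K(\C\bs\D)\]
are stable equivalences. Their composite is $K(c)$ on $K(\C)$ and is constant on
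$\Delta^1\wedge K(\D)$. This is the second claim.
\end{proof}

\subsection{The condition $(*)$}\label{sec:cut}

\begin{lemma}\label{lem:cut}
If $\C$ is closed and has complements for every object of $\D$, then $(*)$ holds.
\end{lemma}

\begin{proof}
The components of $B$ can be treated separately, so let $B$ be a single object.
Each $a_r$ is then a cover $\{A^r_i\}_i$ of $B$ in $\C\bs\D$. For each $r$, choose
finitely many subobjects of $B$ in $\D$ that complete it to a covering family in
$\C$. Call these subobjects, and the overlaps $A^r_i\cap A^r_j$ with $i\neq j$,
\textsl{exceptional}. There are finitely many exceptional subobjects. They lie in
$\D$, so each is a member of a cover of $B$ in $\C$. Take a common refinement of
these covers.

Let $T$ be a member of the refinement that is not in $\D$. As $\D$ is a sieve,
$T$ is contained in no exceptional subobject, and so it is disjoint from all of
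them. It follows that $\{T\cap A^r_i\}_i$ is a cover of $T$ in $\C$ for each $r$.
Indeed, it is a covering family because $T$ misses the completing subobjects, and
it is disjoint because $T$ misses the overlaps. Replace each such $T$ by a common
refinement of these covers. We obtain a cover $\mathcal{U}$ of $B$ in $\C$ in
which every member outside $\D$ is, for each $r$, contained in one $A^r_i$ and
disjoint from the others.

Let $Z$ be the family of members of $\mathcal{U}$ outside $\D$, with inclusions
$z\colon Z\to B$ and $g_r\colon Z\to A^r$. Then $z$ is a morphism of $\Q$, being
the image of $\mathcal{U}$ under $\kappa$. The pullback of $\mathcal{U}$ to
$A^r_i$ is a cover in $\C$ that consists of the components of $Z$ contained in
$A^r_i$, together with objects of $\D$. So $g_r$ is a completable morphism of
$\Q$, and $a_rg_r=z$.
\end{proof}

Proposition~\ref{prop:main} and Lemma~\ref{lem:cut} together prove
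Theorem~\ref{thm:loc}.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

By definition, the covers in $\C\qq\D$ are the images under $c$ of the covers in
$\C$, up to adding or deleting copies of $\initial$. They are closed under
composition, and $\W(\C\qq\D)$ is the subcategory of completable morphisms in
$\W(\C\bs\D)$.

The proof of Proposition~\ref{prop:main} uses three properties of the quotient:
the collapse map from $\M_\bullet$ preserves covers, parts (1) and (3) of
Lemma~\ref{lem:W} hold, and $(*)$ holds. The first two are true of $\C\qq\D$, so
we need only check $(*)$ for $\Q=\W(\C\qq\D)$.

Given morphisms $a_r\colon A^r\to B$ in this category, complete them to morphisms
$A^r\sqcup E^r\to B$ in $\W(\C)$. By Lemma~\ref{lem:W}(2) there are morphisms
$u_r\colon U\to A^r\sqcup E^r$ with a common composite $v\colon U\to B$. Then
$Z=\kappa U$, $z=\kappa(v)$ and $g_r=\kappa(u_r)$ satisfy $(*)$. \qed

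\end{document}
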